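\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype,enumitem,xcolor}
\usepackage[ruled,vlined,noend]{algorithm2e}
\usepackage[colorlinks=true,allcolors=blue!40!black]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Draw}{Draw}
\DeclareMathOperator{\Rate}{Rate}

\title{A Short Proof of the Optimal LCA Bound\\
for Bipartite Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A local computation algorithm (LCA) for matching finds the partner
of a given vertex in one fixed matching while reading little of the
graph. For bipartite graphs of maximum degree $\Delta$, Cohen and
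Roghani [arXiv'26] recently showed that $\Delta^{O(1/\eps)}$ queries
suffice, both for an LCA with approximation ratio $1-\eps$ and for
estimating the maximum matching size within $\eps n$. This meets the
lower bound of Behnezhad, Roghani, and Rubinstein [FOCS'23]. The upper
bound is proved by simulating an area-convex extragradient method with
Bernoulli factories.

We give a short, elementary proof of the same theorem. It includes
the multiplicative guarantee, the half-integral output on general
graphs, and the worst-case bounds on queries and bit operations.

We run plain multiplicative weights with a very small step size
$\eta$ and sample from its iterates by rejection. A small step almost
always lets the sampler accept without examining the update, so each
step multiplies the sampling cost by only $1+O(\eta)$. Small steps
are therefore nearly free, and with small steps one potential function
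gives the required convergence rate. The algorithm computes only with
integers and their ratios.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a simple graph with $n$ vertices and degrees at most
$\Delta$. A \emph{matching} is a set of pairwise disjoint edges, and we
write $\nu(G)$ for the size of a largest one. We consider two tasks
whose cost should not grow with $n$: reporting a requested part of a
nearly maximum matching, and estimating $\nu(G)$.

Both tasks have fractional versions. For nonnegative edge weights $f$,
put $|f|=\sum_{e\in E}f_e$ and $d_f(v)=\sum_{e\in E:\,e\ni v}f_e$.
We call $f$ a \emph{fractional matching} if $d_f(v)\le1$ for all $v$,
and \emph{half-integral} if $2f$ is integral. The largest value $|f|$
of a fractional matching is $\nu_f=\nu_f(G)$. By K\H{o}nig's theorem
it equals $\nu(G)$ when $G$ is bipartite.

\paragraph{The local computation model.}
The algorithm knows $n$ and $\Delta$. With one \emph{graph query} it
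learns the degree of a vertex or one entry of its adjacency list.
A \emph{local computation algorithm} (LCA)~\cite{RTVX11,ARVX12} is
asked for the partner of a vertex (a \emph{mate query}) or the weight
of an edge (an \emph{edge query}). There is no preprocessing, and
invocations have nothing in common except a random tape. Their answers
must nevertheless describe a single solution.

\paragraph{Known algorithms.}
Following Parnas and Ron~\cite{PR07} and Nguyen and Onak~\cite{NO08},
Yoshida, Yamamoto, and Ito~\cite{YYI12} estimated $\nu(G)$ within
$\eps n$ at a cost whose dependence on the degree is
$\Delta^{O(1/\eps^2)}$. Levi, Rubinfeld, and Yodpinyanee~\cite{LRY17}
obtained a $(1-\eps)$-approximate LCA with the same exponent. Both
results hold in general graphs. For bipartite graphs, Cohen and
Roghani~\cite{CR26} lowered the exponent to $O(1/\eps)$. Theirs is the
only earlier proof of this bound that we know of.

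\paragraph{Known lower bounds.}
Behnezhad, Roghani, and Rubinstein~\cite{BRR23} showed that both tasks
need $\Delta^{\Omega(1/\eps)}$ queries on bipartite graphs, in the range
$\eps\le0.01$ and $\log^4n\le\Delta\le n^{\eps}$. There the exponent
of~\cite{CR26} is optimal up to a constant factor.

\subsection{Our results}

We give a new proof of the main theorem of Cohen and Roghani.

\begin{theorem}[{Local computation and estimation;
\cite[Theorem~1.1]{CR26}}]\label{thm:main}
Fix $0<\eps<1/2$, and consider graphs $G$ on $n\ge2$ vertices with
degree bound $\Delta\ge2$.
\begin{enumerate}[label=(\alph*)]
\item One randomized LCA, which is told nothing about bipartiteness,
does the following. For every random tape it answers edge queries
according to a half-integral fractional matching $f$ that depends
only on the input and the tape. If $G$ is bipartite, then $f$ is a
matching for every tape, and the LCA also answers mate queries for it.
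With probability at least $0.9$,
\[
|f|\ge(1-\eps)\nu_f(G).
\]
An answer takes $(2\Delta)^{O(1/\eps)}$ graph queries.
\item Given $0<\zeta<1/2$, a randomized algorithm making
$(2\Delta)^{O(1/\eps)}\log(2/\zeta)$ graph queries outputs a number
that is within $\eps n$ of $\nu_f(G)$ with probability at least
$1-\zeta$.
\end{enumerate}
Both bounds hold on every execution, and both also bound the
computational work defined in Section~\ref{sec:model}.
\end{theorem}

Since $f$ does not depend on the queries, the answers in (a) are
consistent in every order, adaptive or not. On bipartite graphs,
both parts are statements about $\nu(G)$.

The proof uses no area convexity, extragradient steps, Bernoulli
factories, or finite-precision analysis. Its outside tools are the
inequalities of Markov, Chebyshev, and Hoeffding, and Wald's identity.
Cohen and Roghani also derive a deterministic LCA and a distributed
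algorithm from their optimizer~\cite[Theorem~1.2 and
Corollary~1.3]{CR26}. We do not reprove those two results.

\subsection{Technical overview and roadmap}

We keep the plan introduced in~\cite{CR26}: define a deterministic
iteration for fractional matching, sample from its iterates by
recursive rejection, and round. In~\cite{CR26} each round multiplies
the sampling cost by a constant, so the iteration must finish in
$O(\eps^{-1}\log\Delta)$ rounds. Area convexity provides this speed,
and Bernoulli factories simulate the resulting nonlinear updates.
Our proof removes the need for few rounds.

\subsubsection{Sampling: small steps are nearly free}

Suppose a step multiplies the weight of each item by $1+\eta\gamma$,
where the rate $\gamma$ is the mean of a bounded random variable that
can be generated from $O(1)$ samples of the previous state. A rejection
sampler compares a uniform number with a threshold, and this threshold
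is known in advance up to $O(\eta)$. It needs the extra samples only
with probability $O(\eta)$, and it rejects only with probability
$O(\eta)$. Over $T/\eta$ steps the branching therefore accumulates to
\[
(1+O(\eta))^{T/\eta}=2^{O(T)}.
\]
Only the elapsed time $T$ enters the exponent. The step size enters
the cost polynomially (Section~\ref{sec:sampling}).

\subsubsection{Optimization by multiplicative weights}

We can now afford $\eta=\Theta(\eps/\Delta)$. At this step size the
second-order terms in the usual analysis of multiplicative weights
are negligible, and time $T=O(\eps^{-1}\log\Delta)$ suffices.

One adjustment is needed. The natural rule raises the price of a vertex
at rate $\ell-1$, where $\ell$ is its load, and this rate is unbounded.
A single sample gives instead a random sign with mean
$h=(\ell-1)/(\ell+1)$. We use $h$ as the rate and add $2h$ to the price.
A one-line identity, \eqref{eq:key}, shows that the second change pays
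for the first (Section~\ref{sec:opt}).

\subsubsection{Estimation and rounding}

No weight exceeds $2^{O(T)}$, so $2^{O(T)}$ samples estimate the
time-averaged weight of an edge accurately. Scaling down at overloaded
vertices gives a fractional matching (Section~\ref{sec:frac}), which
already yields the size estimator (Section~\ref{sec:est}). For the LCA
we sample a multigraph of degree $\operatorname{poly}(1/\eps)$ and
repeatedly halve the degrees of its double cover
(Section~\ref{sec:round}).

\subsection{Broader context}

\paragraph{Continuous-time optimization.}
The optimizer of~\cite{CR26} builds on area
convexity~\cite{She17,JT23}, which was applied to matching
in~\cite{AJJST22}. Our potential is the relative entropy of the
standard multiplicative-weights analysis~\cite{FS99,AHK12}. That the
regret of this method stays bounded in the limit of small steps is
known; see Sorin~\cite{Sor09} and Kwon and Mertikopoulos~\cite{KM17}.
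Adding a measure of the current constraint violation to a price is
the idea of the augmented Lagrangian~\cite{Hes69}.

\paragraph{Lazy sampling.}
Deciding an acceptance test from bounds on its threshold is the
classical squeeze principle~\cite{Dev86}. The sampler of Anand and
Jerrum~\cite{AJ22} likewise recurses only when a uniform number lands
in a ``zone of indecision.'' Our recursion is also a discrete relative
of the branching-process representations of mean-field
equations~\cite{Wil51,MSS20}. Our contribution is a matching iteration
to which these ideas apply directly.

\paragraph{Local rounding.}
Degree halving for matchings appears in~\cite{Fis17,AKO18}.
From~\cite{CR26} we take the use of work caps and reusable seeds,
and the device of giving both lifts of an edge in the double cover the
same randomness. Our halving rule uses random leaders, in the manner
of Linial and Saks~\cite{LS93}.

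\section{Preliminaries}

\subsection{Query and computation model}\label{sec:model}

We use the model of~\cite[Section~2.1]{CR26}. Vertices are labeled by
$[n]$, and $\Delta$ is an integer. \emph{Work} counts the bit
operations of all arithmetic, plus one unit for each graph query,
random bit, uniform vertex sample, and operation on a vertex label or
on $n$. A bound on work is thus also a bound on graph queries.
The shared tape consists of independent streams of fair bits, called
\emph{seeds}, which are stored and addressed at no charge. A uniform
element of $\{1,\dots,k\}$ is drawn from fair bits by rejection, with
expected work polynomial in $\log(2k)$.

\subsection{Parameters and tools}

Let $\delta$ be the largest power of two that is at most $\eps/100$,
and set
\begin{equation}\label{eq:param}
T=\frac{2+\lceil\log_2\Delta\rceil}{\delta},\qquad
K=\frac{128\Delta}{\delta},\qquad
\eta=\frac1K,\qquad N=KT.
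\end{equation}
The numbers $T,K,N$ are integers, and $\Delta/\delta\le2^T$.
Our work budget is $2^{O(T)}=(2\Delta)^{O(1/\eps)}$, which absorbs
every polynomial in $\Delta$, $1/\delta$, and $N$.

Let $V_0$ be the set of nonisolated vertices and $n_0=|V_0|$. Weight
$1/\Delta$ on every edge is a fractional matching, so
\begin{equation}\label{eq:size}
|E|\le\Delta\nu_f,\qquad n_0\le2|E|\le2\Delta\nu_f.
\end{equation}

We use \emph{Wald's identity} in the following form. If independent,
identically distributed trials are repeated until the first success,
and each succeeds with probability $q>0$ and has nonnegative cost of
mean $c$, then the total cost has mean $c/q$. The cost of a trial may
be correlated with its success. \emph{Hoeffding's
inequality}~\cite{Hoe63} says that the average of $k$ independent
variables in $[0,1]$ differs from its mean by more than $a$ with
probability at most $2e^{-2ka^2}$.

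\section{The optimization method}\label{sec:opt}

Attach a \emph{loop} $\{v\}$ to each $v\in V_0$ to hold its unused
capacity, and let $E^+$ be $E$ together with the loops. Put $c_e=1$
for $e\in E$ and $c_e=0$ for loops. The state consists of a positive
weight $w_e$ for each $e\in E^+$ and a positive number $z_v$ for each
$v\in V_0$. It determines the \emph{load} $\ell_v$, the \emph{price}
$p_v$, and the \emph{rate} $\gamma_e$ by
\begin{equation}\label{eq:derived}
\begin{gathered}
\ell_v=\sum_{e\in E^+:\,e\ni v}w_e,\qquad
h_v=\frac{\ell_v-1}{\ell_v+1},\qquad
x_v=\frac{z_v-1}{z_v+1},\\
p_v=x_v+2h_v,\qquad
\gamma_e=c_e-\sum_{v\in e}p_v.
\end{gathered}
\end{equation}
A loop has one endpoint and is counted once in these sums.

Initially $w_e=1/\Delta$ for $e\in E$, while every loop weight and
every $z_v$ equals $1$. One step updates all coordinates at once:
\begin{equation}\label{eq:update}
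w_e(t+1)=w_e(t)\bigl(1+\eta\gamma_e(t)\bigr),\qquad
z_v(t+1)=z_v(t)\bigl(1+\eta h_v(t)\bigr).
\end{equation}
We have $|h_v|,|x_v|<1$ and $|\gamma_e|\le7$. Since $7\eta\le1/2$,
the state stays positive. The output is the time average
\[
\bar w_e=\frac1N\sum_{t=0}^{N-1}w_e(t)\qquad(e\in E).
\]
The iteration only defines $\bar w$; our algorithms never execute it.

\subsection{Convergence guarantee}

For nonnegative weights $y$ on $E$, define the \emph{penalized value}
\[
F(y)=|y|-\sum_{v\in V}\bigl(d_y(v)-1-\delta\bigr)_+,
\qquad\text{where }a_+=\max\{a,0\}.
\]

\begin{theorem}[Convergence]\label{thm:rate}
$F(\bar w)\ge(1-2\delta)\nu_f$.
\end{theorem}

\subsection{Convergence analysis}

Let $w^*$ be a maximum fractional matching, extended to the loops so
that every vertex of $V_0$ has load exactly $1$. Then $0\le w^*_e\le1$
and $\sum_{e\in E^+}w^*_e=n_0-\nu_f$. Let
$S=\{v:d_{\bar w}(v)>1+\delta\}$, and let $s_v\in\{0,1\}$ indicate
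whether $v\in S$. Our potential is
\[
\Phi=\sum_{e\in E^+}\bigl(w_e-w^*_e\ln w_e\bigr)
+\sum_{v\in V_0}\bigl(4\ln(1+z_v)-2(1+s_v)\ln z_v\bigr).
\]

\begin{lemma}[One step]\label{lem:step}
For every $t$,
\[
\frac{\Phi(t+1)-\Phi(t)}{\eta}\le
\sum_{e\in E}w_e(t)-\nu_f-\sum_{v\in S}\bigl(\ell_v(t)-1\bigr)
+53\eta n_0.
\]
\end{lemma}

\begin{proof}
We omit the argument $t$ and use $a-a^2\le\ln(1+a)\le a$ for
$|a|\le1/2$. The first sum in $\Phi$ increases by at most
\begin{equation}\label{eq:edges}
\eta\sum_{e\in E^+}\gamma_e(w_e-w^*_e)+49\eta^2n_0
=\eta\Bigl[\sum_{e\in E}w_e-\nu_f-\sum_{v\in V_0}p_v(\ell_v-1)\Bigr]
+49\eta^2n_0.
\end{equation}
Now fix a vertex and omit its subscript. As $z/(1+z)=(1+x)/2$, its
term in the second sum increases by
\[
4\ln\Bigl(1+\eta h\,\frac{1+x}2\Bigr)-2(1+s)\ln(1+\eta h)
\le2\eta h(x-s)+4\eta^2.
\]
The definition of $h$ gives $\ell-1-2h=h(\ell-1)\ge0$. With $p=x+2h$,
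it follows that
\begin{equation}\label{eq:key}
(p-s)(\ell-1)-2h(x-s)=h(\ell-1)\,(2+x-s)\ge0.
\end{equation}
So the term increases by at most $\eta(p-s)(\ell-1)+4\eta^2$. Sum this
over $V_0$ and add \eqref{eq:edges}. The prices cancel, leaving the
claimed bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
The initial potential is
\[
\Phi(0)=|E|/\Delta+\nu_f\ln\Delta+n_0+4n_0\ln2.
\]
In any state, $w_e-w^*_e\ln w_e\ge w^*_e(w_e-\ln w_e)\ge w^*_e$.
The term of a vertex is $4\ln(1+1/z_v)\ge0$ if $v\in S$, and is
$2\ln\bigl((1+z_v)^2/z_v\bigr)\ge4\ln2$ otherwise. Hence
$\Phi(N)\ge n_0-\nu_f+4(n_0-|S|)\ln2$. By \eqref{eq:size} and
\eqref{eq:param},
\[
\Phi(0)-\Phi(N)\le(2+\ln\Delta)\nu_f+3|S|\le\delta T(\nu_f+|S|).
\]
Average Lemma~\ref{lem:step} over $0\le t<N$. Since $\eta N=T$ and the
average of $\ell_v(t)$ is at least $d_{\bar w}(v)$, we get
\[
-\delta(\nu_f+|S|)\le|\bar w|-\nu_f
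-\sum_{v\in S}\bigl(d_{\bar w}(v)-1\bigr)+53\eta n_0.
\]
By the choice of $S$, this says
$F(\bar w)\ge(1-\delta)\nu_f-53\eta n_0$. Finally,
$53\eta n_0\le106\Delta\nu_f/K\le\delta\nu_f$.
\end{proof}

\section{Exact local sampling}\label{sec:sampling}

\subsection{The recursive sampler}

We represent the state by two urns of weighted items at each
$v\in V_0$. The \emph{load urn} holds every $e\in E^+$ containing $v$,
with weight $w_e$. The \emph{price urn} holds one \emph{token} of
weight $z_v$. Each urn also holds a \emph{blank} of weight $1$.
A \emph{draw} from an urn picks an item with probability proportional
to its weight.

The \emph{sign} of a draw is $-1$ for the blank and $+1$ otherwise.
By \eqref{eq:derived}, the mean sign is $h_v$ for the load urn of $v$
and $x_v$ for its price urn.

Give the token of $v$ the rate $h_v$ and every blank the rate $0$.
Then \eqref{eq:update} multiplies the weight of every item $a$ by
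$1+\eta\gamma_a$, where its rate $\gamma_a$ is
\[
\underbrace{1-x_u-2h_u-x_v-2h_v}_{\text{edge }uv},\qquad
\underbrace{-x_v-2h_v}_{\text{loop at }v},\qquad
\underbrace{h_v}_{\text{token of }v},\qquad
\underbrace{0}_{\text{blank}}.
\]
The procedure $\Rate(a,t)$ evaluates this formula with each $h$ and $x$
replaced by the sign of a fresh call to $\Draw(\cdot,t)$ on the
corresponding urn. It makes at most four calls and returns an integer
in $[-7,7]$. Algorithm~\ref{alg:draw} defines $\Draw$.

\medskip
\begin{algorithm}[H]
\small
\DontPrintSemicolon
\caption{$\Draw(U,t)$: one draw from urn $U$ after $t$ steps}
\label{alg:draw}
\lIf{$t=0$}{\KwRet{a draw from $U$ under the initial weights}}
\While{true}{
  $a\gets\Draw(U,t-1)$\;
  Choose $r$ uniformly from $\{1,\dots,K+7\}$\;
  \lIf{$r\le K-7$}{\KwRet{$a$}}
  \lIf{$r\le K+\Rate(a,t-1)$}{\KwRet{$a$}}
}
\end{algorithm}
\medskip

At $t=0$, a draw from a price urn is a fair coin. For the load urn of
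$v$, choose $i$ uniformly from $\{1,\dots,\deg(v)+2\Delta\}$. If
$i\le\deg(v)$, return the edge to the $i$-th neighbor. Of the other
values, $\Delta$ give the loop and $\Delta$ give the blank.

\subsection{Exactness and cost}

\begin{theorem}[Local sampler]\label{thm:sampler}
For every urn $U$ and $0\le t<N$, the call $\Draw(U,t)$ returns an exact
draw from $U$ under the weights at step $t$. Its expected work is
$2^{O(T)}$.
\end{theorem}

\begin{proof}
Let $C_t$ be the largest expected work of $\Draw(U,t)$ over all urns.
We show by induction on $t$ that the draws are exact and $C_t$ is
finite. Both are clear for $t=0$.

For $t\ge1$, consider one pass through the loop and condition on $a$.
By induction, $\Rate(a,t-1)$ has mean $\gamma_a(t-1)$. Its values lie in
$[-7,7]$, so whenever the first test succeeds, the second would have
succeeded too. The pass therefore accepts $a$ with probability
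\[
\frac{K+\gamma_a(t-1)}{K+7}
=\frac{K}{K+7}\bigl(1+\eta\gamma_a(t-1)\bigr).
\]
Thus a pass returns $a$ with probability proportional to its weight at
step $t$. The passes are independent, so the output has the right law.

Apart from vertex labels, all numbers involved have $O(T)$ bits. So some
$b=T^{O(1)}$ bounds both $C_0$ and the expected work of a pass outside
its recursive calls. A pass makes one recursive call, and with
probability $14/(K+7)$ it makes up to four more. It accepts with
probability at least $(K-7)/(K+7)$. By Wald's identity and $K\ge56$,
\[
C_t\le\frac{K+7}{K-7}
\Bigl[\Bigl(1+\frac{56}{K+7}\Bigr)C_{t-1}+b\Bigr]
\le\Bigl(1+\frac{80}{K}\Bigr)C_{t-1}+2b.
\]
This completes the induction and gives
$C_t\le2b(t+1)e^{80t/K}\le2bNe^{80T}=2^{O(T)}$.
\end{proof}

\section{From samples to a fractional matching}\label{sec:frac}

We estimate each $\bar w_e$ within a fixed work budget and then scale
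the estimates to make them feasible. Each edge has its own seed, so
repeated evaluations return the same estimate.

\begin{lemma}[Estimating one weight]\label{lem:estimate}
For each $e\in E$, a random rational $y_e\ge0$ with $O(T)$ bits and
$\E|y_e-\bar w_e|\le2\delta/\Delta$ can be computed with worst-case
work $2^{O(T)}$.
\end{lemma}

\begin{proof}
Put $\alpha=\delta/\Delta$ and $B=2^{11T}$. Up to step $N$, all weights
are at most $(1+7\eta)^N\le e^{7T}\le B$. Let $u$ be the endpoint of $e$
with the smaller label. In one trial, choose $t$ uniformly from
$\{0,\dots,N-1\}$, draw from the load urn of $u$ at step $t$ until the
blank appears, and count how often $e$ was drawn.

Given $t$, the count is at least $j$ with probability
$\bigl(w_e(t)/(1+w_e(t))\bigr)^j$. Its mean is therefore $w_e(t)$, and its
second moment is $w_e(t)+2w_e(t)^2\le3B^2$. So the average count $Y$ of
$3(B/\alpha)^2$ independent trials has mean $\bar w_e$ and variance at
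most $\alpha^2$, whence $\E|Y-\bar w_e|\le\alpha$.

Given $t$, a trial makes $1+\ell_u(t)\le(\Delta+2)B$ draws in
expectation. By Theorem~\ref{thm:sampler} and Wald's identity, there is
an absolute integer constant $A$ such that computing $Y$ takes expected
work at most $2^{AT}$. Set $y_e=Y$ if the computation ends within
$2^{AT}B/\alpha$ units of work; otherwise stop it and set $y_e=0$.
By Markov's inequality we stop with probability at most $\alpha/B$,
and the error in that case is $\bar w_e\le B$. Hence
$\E|y_e-\bar w_e|\le2\alpha$. Both the total count and the number of
trials are at most $2^{O(T)}$, so $y_e$ has $O(T)$ bits.
\end{proof}

\begin{proposition}[Fractional oracle]\label{prop:frac}
For every choice of the seeds, the weights
\[
g_{uv}=\frac{y_{uv}}{\max\{1+\delta,\ d_y(u),\ d_y(v)\}}
\qquad(uv\in E)
\]
form a fractional matching, and each can be computed with work
$2^{O(T)}$. Moreover, $\E|g|\ge(1-5\delta)\nu_f$.
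\end{proposition}

\begin{proof}
Every edge at $v$ is divided by at least $d_y(v)$, so $d_g(v)\le1$.
Computing $g_{uv}$ takes at most $2\Delta$ estimates.

Let $\theta_v=(d_y(v)-1-\delta)_+/d_y(v)$, with $\theta_v=0$ if
$d_y(v)=0$. Then
\[
(1+\delta)g_{uv}=y_{uv}\bigl(1-\max\{\theta_u,\theta_v\}\bigr)
\ge y_{uv}(1-\theta_u-\theta_v).
\]
Summing over the edges gives $(1+\delta)|g|\ge F(y)$.
Raising one coordinate of $y$ by $a$ raises $|y|$ by $a$ and the total
penalty by an amount in $[0,2a]$. So $F$ is $1$-Lipschitz in each
coordinate. Theorem~\ref{thm:rate}, Lemma~\ref{lem:estimate}, and
\eqref{eq:size} now give
\[
(1+\delta)\,\E|g|\ge F(\bar w)-2\delta|E|/\Delta\ge(1-4\delta)\nu_f,
\]
which implies the claim.
\end{proof}

\section{The size estimator}\label{sec:est}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
In one trial, choose a uniform vertex $v$. With fresh randomness,
compute $y_e$ once for each of the at most $\Delta^2$ edges that meet a
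neighbor of $v$. These values determine $d_g(v)$. Let $X\in[0,1]$ be
$d_g(v)$ rounded down to a multiple of $\delta$. Since
$\sum_vd_g(v)=2|g|$ and $\nu_f\le n/2$, Proposition~\ref{prop:frac} gives
\[
\nu_f-3\delta n\le\tfrac n2\,\E X\le\nu_f.
\]
Output $n/2$ times the average of
$k=\lceil\log_2(2/\zeta)\rceil/\delta^2$ independent trials. By
Hoeffding's inequality, the average is within $\delta$ of $\E X$ with
probability at least $1-\zeta$. The error of the output is then at most
$4\delta n\le\eps n$.

Each trial has worst-case work $2^{O(T)}$. We sum the integers $X/\delta$
by unit increments of a binary counter, which takes $O(k/\delta)$ bit
operations in all. The total work is $2^{O(T)}\log(2/\zeta)$.
\end{proof}

\section{Rounding to a consistent local oracle}\label{sec:round}

Let $D=\delta^{-3}=2^J$. Each edge $e$ has $D$ potential copies, with
\emph{labels} $(e,1),\dots,(e,D)$; labels are ordered lexicographically.
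Each label has its own seed, independent of the seeds that define $g$.
Separate bits of this seed supply the label's random choices below.

\subsection{Reducing the degree}

Let $g'_e$ be $(1-\delta)g_e$ rounded down to a multiple of $2^{-T}$.
Make each copy of $e$ \emph{present} with probability $g'_e$, using $T$
bits of its seed. Let $H$ be the multigraph of those present copies
whose endpoints each meet at most $D$ present copies.

\begin{lemma}[The sparse multigraph]\label{lem:sparse}
The degrees of $H$ are at most $D$, and the copies at a vertex can be
listed with worst-case work $2^{O(T)}$. Moreover,
$\E|E(H)|\ge(1-9\delta)D\nu_f$.
\end{lemma}

\begin{proof}
The degree bound holds by construction. To list the copies at a vertex,
it suffices to know $g$ and the present copies on at most $\Delta^2$
edges.

Condition on $g$ and on the presence of one copy. The number of other
present copies at a given endpoint is a sum of independent indicators,
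with mean at most $(1-\delta)D$ and variance at most $D$. By Chebyshev's
inequality it reaches $D$ with probability at most
$D/(\delta D)^2=\delta$. Thus $\E|E(H)|\ge(1-2\delta)D\,\E|g'|$.
Since $|E|2^{-T}\le\delta\nu_f$, Proposition~\ref{prop:frac} gives
$\E|g'|\ge(1-7\delta)\nu_f$.
\end{proof}

\subsection{Local degree halving}

Let $H_0$ be the \emph{bipartite double cover} of $H$. Its vertex set is
$V\times\{0,1\}$. Each copy of $uv$ in $H$ has two \emph{lifts},
$(u,0)(v,1)$ and $(v,0)(u,1)$, and both carry the label of that copy.
For $0\le i<J$, we obtain a subgraph $H_{i+1}$ of $H_i$ as follows.

At each vertex of $H_i$, sort the incident edges by label, and \emph{link}
the first to the second, the third to the fourth, and so on. The links
made on either side of $H_i$ form a matching on the set $E(H_i)$. The
\emph{link graph} is the union of these two matchings, so its components
are paths and even cycles. Distances below are measured in the link graph.

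For step $i$, give each label an independent uniform \emph{rank} in
$\{1,\dots,D\}$ and an independent fair \emph{bit}. Order the edges of
$H_i$ by rank, then by label, and then by their endpoint on side $0$.
The \emph{leader} of an edge $a$ is the first edge, in this order, within
distance $D$ of $a$. Keep $a$ in $H_{i+1}$ if its distance to its leader is
less than $D$ and is congruent to the leader's bit modulo $2$.

\begin{lemma}[One halving step]\label{lem:halve}
Two linked edges are never both kept. Conditional on $H_i$, each of its
edges is kept with probability at least $(1-6/D)/2$.
\end{lemma}

\begin{proof}
Suppose two linked edges are kept. The leader of each is then within
distance $D$ of the other, so the leaders coincide. The link graph is
bipartite, so the two distances to this leader have different parities.
They cannot both agree with its bit.

For the second claim, at most two edges lie at distance exactly $D$ from
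$a$. If there is one, then the edges within distance $D$ of $a$ number
more than $D$ and carry $m>D/2$ distinct labels. A given one of these
labels has the smallest rank, ties allowed, with probability
\[
\frac1D\sum_{j=1}^D\Bigl(\frac jD\Bigr)^{m-1}
\le\frac1m+\frac1D\le\frac3D.
\]
So the leader is at distance less than $D$ with probability at least
$1-6/D$. Given the ranks, its bit has the required value with
probability $1/2$.
\end{proof}

By the first claim, a vertex of degree $d$ keeps at most
$\lceil d/2\rceil$ edges. Hence $H_i$ has degrees at most $D/2^i$, and
$H_J$ is a matching. Our output is
\[
f_e=\tfrac12\cdot\#\{\text{edges of $H_J$ that are lifts of copies of $e$}\}.
\]

\subsection{Completing the LCA guarantee}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
\emph{Feasibility and consistency.}
The input and the seeds determine $f$. Each of $(v,0)$ and $(v,1)$ meets at
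most one edge of $H_J$, so $f$ is always a half-integral fractional
matching.

\emph{Integrality.}
Suppose $G$ is bipartite with sides $L$ and $R$. Then $H_0$ is the disjoint
union of two labeled copies of $H$, one on
$(L\times\{0\})\cup(R\times\{1\})$ and one on
$(L\times\{1\})\cup(R\times\{0\})$. Within either of them the labels are
distinct, so the last tie-break in the order is never used. All other
decisions depend only on incidences, labels, ranks, and bits. By induction
on $i$, the two parts keep the same labels at every step. So $H_J$ contains
both lifts of a copy or neither, and $f$ is a matching. In it, $v$ is
matched to $u$ exactly when $(v,0)$ is matched to $(u,1)$ in $H_J$. The
algorithm itself makes no use of $L$ and $R$.

\emph{Value.}
We have $|E(H_0)|=2|E(H)|$ and $6J/D=18\delta^3\log_2(1/\delta)\le\delta$.
Lemmas~\ref{lem:sparse} and~\ref{lem:halve} give
\[
\E|f|\ge\Bigl(\frac{1-6/D}2\Bigr)^J\,\E|E(H)|
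\ge(1-\delta)(1-9\delta)\nu_f\ge\Bigl(1-\frac\eps{10}\Bigr)\nu_f.
\]
The deficit $\nu_f-|f|$ is nonnegative. By Markov's inequality it exceeds
$\eps\nu_f$ with probability at most $0.1$.

\emph{Work.}
To list the edges at a vertex of $H_{i+1}$, list its at most $D$ edges in
$H_i$, and from each follow up to $D$ links in both directions. This takes
$O(D^2)$ lists of $H_i$ and $D^{O(1)}$ further work. By
Lemma~\ref{lem:sparse}, a list of $H_J$ therefore has worst-case work
$D^{O(J)}2^{O(T)}$. This is $2^{O(T)}$, because $D^J=2^{J^2}$ and
$J^2=9\log_2^2(1/\delta)=O(T)$. A mate query at $v$ needs the list at
$(v,0)$, and an edge query for $uv$ needs the lists at $(u,0)$ and $(v,0)$.
\end{proof}

\section{Conclusion and open questions}

The exponent $O(1/\eps)$ comes from two facts. Multiplicative weights
with small steps solves fractional matching in time
$T=O(\eps^{-1}\log\Delta)$, and lazy rejection samples its iterates at
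cost $2^{O(T)}$.

\paragraph{Integral matchings in general graphs.}
The main question raised in~\cite{CR26}, whether the same bound holds for
integral matchings in all graphs, is not settled here. Our sampler only
asks that each rate be the mean of a bounded integer computed from $O(1)$
draws. Can prices for odd sets be maintained by updates of this form?

\paragraph{Distributed algorithms.}
Executed step by step, our iteration takes
$N=\Theta(\Delta\eps^{-2}\log\Delta)$ rounds, against
$O(\eps^{-1}\log\Delta)$ for the optimizer of~\cite{CR26}. Is there an
equally short proof of their round bound with small messages?

\end{document}
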